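\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large \bf Dark Higgs, Invisible Decays and a Shifted Recoil Peak\\ at Electron-Positron Colliders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
If dark matter lives in a parallel universe, its Higgs boson may mix with ours and be nearly degenerate with it. Existing proposals for detecting the second state look for a doubled or broadened peak, and at best reach a splitting $\Delta$ of 200 MeV, for maximal mixing. We show that the recoil peak of the invisible decays is displaced from that of the visible decays by about $\Delta/2$, however small the mixing. We compute the shift exactly in the splitting, the mixing and the widths, and show that it determines the portal coupling. For any number of dark scalars it bounds that coupling from below, and up to an explicit remainder it is the only signal of the extra states in the recoil spectra. The reach improves with luminosity as ${\cal L}^{-1/2}$ rather than ${\cal L}^{-1/4}$. In an idealized ILC setting matched to the best previous analysis, and at a mixing allowed by the LHC, the $5\sigma$ reach goes from above 420 MeV to 110 MeV. The broadening test would need about 300 times more data to match this.
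\end{abstract}

\section{Introduction}

The Standard Model (SM) accounts for the visible matter of the Universe but has no candidate for the dark matter, which is five times more abundant. One possibility is that dark matter consists of the baryons of a second copy of the SM. The two copies can communicate through a quartic coupling of their Higgs fields, and the two Higgs bosons then mix \cite{FLV,IV}. Chakdar, Ghosh and Nandi \cite{CGN0,CGN} built such a parallel universe on Pati--Salam gauge groups, which forbid kinetic mixing and leave the Higgs coupling as the only link. In Ref.~\cite{CGN} they studied $e^+e^-\to Zh$ at the International Linear Collider (ILC). They found two separate peaks for a splitting of 500 MeV and none for 40 MeV. They also found that invisible decays probe the mixing angle down to $5^\circ$.

An invisible rate does not, however, reveal a second particle. As we shall see, every rate in this model is reproduced by a single Higgs boson with an invisible width. The tests for degenerate states that use ratios of rates \cite{rank} therefore give nothing, and one must use the mass spectrum. The strongest result we know of is that of Abe, Cho and Mawatari \cite{ACM}. They showed that the broadening of the inclusive recoil peak reveals a 200 MeV splitting at $5\sigma$ with 2 ab$^{-1}$, for maximal mixing and without background. In a parallel universe that mixing is excluded, since it gives an invisible fraction near one half and the LHC requires less than 0.107 \cite{ATLAS}. At the allowed angles the broadening is much weaker.

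In this work we compare the \emph{positions} of the visible and invisible recoil peaks. Their difference is of first order in the splitting, whereas the broadening is of second order. We derive the shift, a bound that it obeys in any dark sector, and its significance at the detector level.

Several ingredients are known. Nearby resonances must be treated with a propagator matrix \cite{prop}. The coherent invisible rate was obtained for an exact mirror sector in Ref.~\cite{FKV} and for a very broad dark scalar in Ref.~\cite{SY}. That overlapping states give channel-dependent average masses is built into LHC fits \cite{HS}. Astronomers detect unresolved binaries from the centroid shift between two samples of light \cite{Bailey}, and sorting photons before locating them is a known way to beat the Rayleigh limit \cite{Tsang}. To our knowledge the visible--invisible shift, its sum rules and the bounds below are new. All our numbers are evaluations of closed formulas with published inputs. We have performed no simulation.

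\section{Model and Formalism}

We use the low-energy theory of Ref.~\cite{CGN}. The field $h_1$ has the SM couplings and width $\Gamma\simeq4.1$ MeV. The field $h_2$ couples only to dark particles and has width $\Gamma'$. The interaction $\lambda|H_{VS}|^2|H_{DS}|^2$, with a common vacuum value $v=246$ GeV, gives the squared-mass matrix the diagonal entries $m^2$, $m_{DS}^2$ and the off-diagonal entry $\lambda v^2$. We are concerned only with colliders. Cosmology requires in addition a low reheating temperature \cite{IV}.

For a scalar of momentum $p$ define $E=(p^2-m^2)/2m$, which near the peak is the recoil mass minus $m$. The sectors share no decay channel, so the absorptive part of the self-energy is diagonal in the basis $h_1,h_2$. The resummed propagator is $G/2m$, with
\begin{equation}
G(E)=(E-H)^{-1},\qquad
H=\begin{pmatrix}-i\Gamma/2&\kappa\\ \kappa&\delta-i\Gamma'/2\end{pmatrix},
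\label{H}
\end{equation}
where $\delta=(m_{DS}^2-m^2)/2m$ and $\kappa=\lambda v^2/2m$. The splitting $\Delta$, which may have either sign, and the mixing angle $\theta\le45^\circ$ are given by
\begin{equation}
\delta=\Delta\cos2\theta,\qquad |\kappa|=|\Delta|\sin\theta\cos\theta .
\end{equation}
We make the usual resonance approximation: widths and production amplitudes are constant across the peak, and interference with non-resonant amplitudes is neglected. Within it, the rest of this section is exact.

A collider produces $h_1$. In units of the SM cross section, the visible and invisible spectra are
\begin{equation}
p_v(E)=\frac{\Gamma}{2\pi}|G_{11}|^2,\qquad p_i(E)=\frac{\Gamma'}{2\pi}|G_{21}|^2 .
\end{equation}
With $W=i(H-H^\dagger)={\rm diag}(\Gamma,\Gamma')$ one has $G^\dagger WG=i(G-G^\dagger)$, so that $p_v+p_i=-{\rm Im}\,G_{11}/\pi$. Now $G$ is analytic in the upper half plane and equals $1/E+H/E^2+\dots$ at large $E$. Closing the contour there gives
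\begin{equation}
\frac1{2\pi}\int G^\dagger WG\,dE=1,\qquad
\int E\,(p_v+p_i)\,dE={\rm Re}\,H_{11}=0,
\label{sum}
\end{equation}
where the second integral has symmetric limits. The total cross section is thus that of the SM. If $B=\int p_i\,dE$, every visible rate is $1-B$ times its SM value. The same rates follow from one Higgs boson with SM couplings, invisible fraction $B$ and total width $\Gamma_0=\Gamma/(1-B)$. We call this the single-Higgs hypothesis.

Let $\mu_v$ and $\mu_i$ be the mean values of $E$ in the two classes of events, and let $d=\mu_i-\mu_v$. By Eq.~(\ref{sum}),
\begin{equation}
\mu_i=(1-B)\,d,\qquad \mu_v=-B\,d .
\label{lever}
\end{equation}
For a single Higgs boson both classes have the same line shape, and $d=0$.

To compute $d$, write $G_{21}=\kappa/D$ with $D=\det(E-H)$, and put
\begin{equation}
S=\frac{\Gamma+\Gamma'}2,\qquad r=\frac{\Gamma'}{\Gamma+\Gamma'},\qquad
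V=\kappa^2+r(1-r)(\delta^2+S^2).
\end{equation}
In terms of $u=E-(1-r)\delta$, multiplying out the determinant gives
\begin{equation}
D=u\left[\,u-\frac Vu+(1-2r)\delta+iS\,\right].
\end{equation}
We use the classical substitution $w=u-V/u$. Each real $w$ has two preimages $u_\pm$, both increasing in $w$, with $u_++u_-=w$ and $u_+u_-=-V$. Differentiating $u_++u_-$, $\ln|u_+u_-|$ and $1/u_++1/u_-$ shows that $\sum_\pm u_\pm^{-n}\,du_\pm/dw$ equals $1$, $0$ and $1/V$ for $n=0,1,2$. The remaining integral over $w$ is a Lorentzian equal to $\pi/S$. Hence
\begin{equation}
\int\frac{u^2\,du}{|D|^2}=\frac\pi S,\qquad
\int\frac{u\,du}{|D|^2}=0,\qquad
\int\frac{du}{|D|^2}=\frac{\pi}{SV}.
\end{equation}
The invisible events therefore have mean $\mu_i=(1-r)\delta$ and variance $V$, and
\begin{equation}
B=\frac{r\kappa^2}{V},\qquad
\boxed{\;d=\frac{\Gamma}{\Gamma+\Gamma'}\,\frac{\Delta\cos2\theta}{1-B}\;}
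\label{main}
\end{equation}
The formula for $B$ contains the known limits. For $|\Delta|\gg S$ it is the incoherent sum of the branching ratios of Ref.~\cite{CGN}. For $\Gamma'=\Gamma$ and $\theta=45^\circ$ it is the mirror result $\Delta^2/2(\Delta^2+\Gamma^2)$ \cite{FKV}. For large $\Gamma'$ it corresponds to the invisible width $4\kappa^2/\Gamma'$ of Ref.~\cite{SY}.

The shift stays finite as $\theta\to0$, for a simple reason. The SM-like state is produced often and rarely decays invisibly, while the dark state is produced rarely and almost always does. Both contributions are of order $\theta^2$, so the dark state supplies about half of the invisible sample. In Ref.~\cite{CGN} a dark strong coupling 1.4 times ours gives $\Gamma'\simeq1.08\,\Gamma$. We accordingly use $r=0.52$ in numerical examples, and then $d\simeq0.48\,\Delta$ at the angles considered below. The shift vanishes at $\theta=45^\circ$, but that angle violates the LHC limit on $B$ unless $|\Delta|\lesssim2$ MeV.

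Eq.~(\ref{main}) can be inverted. Using $(1-r)S=\Gamma/2$, we find
\begin{equation}
\delta=\frac{1-B}{1-r}\,d,\qquad
\kappa^2=\frac{B(1-B)}{\eta}\left(d^2+\frac{\Gamma_0^2}4\right),\qquad
\eta=\frac{(1-r)(r-B)}{r(1-B)} .
\label{inverse}
\end{equation}
For given $r$, the pair $(B,d)$ thus fixes $\Delta$, $\theta$ and $|\lambda|$, even when the peaks cannot be separated.

Part of this survives in an arbitrary dark sector. Let $h_1$ mix with any number of invisibly decaying scalars:
\begin{equation}
H=\begin{pmatrix}-i\Gamma/2&k^\dagger\\ k&M_D-iW_D/2\end{pmatrix},\qquad \kappa^2=k^\dagger k,
\label{general}
\end{equation}
with $M_D$ Hermitian and $W_D$ positive definite. We extend $W_D$ and $k$ by zero along $|1\rangle=h_1$. Then $p_i=\langle1|G^\dagger W_DG|1\rangle/2\pi$, and Eqs.~(\ref{sum}) and (\ref{lever}) hold as before. Define
\begin{equation}
Q=\frac1{2\pi}\int G^\dagger W_DG\,dE .
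\end{equation}
Since $0\le W_D\le W$, Eq.~(\ref{sum}) gives $0\le Q\le1$. Also $\langle1|Q|1\rangle=B$. From $EG=1+GH$ and $W_D|1\rangle=0$ we get $W_D\,EG|1\rangle=W_D\,GH|1\rangle$. Inside the moments of $p_i$ a factor $E$ may therefore be replaced by $H$ acting on $|1\rangle$. The first moment is
\begin{equation}
B\mu_i=\langle1|QH|1\rangle=\langle1|Q|k\rangle-\tfrac i2\Gamma B ,
\end{equation}
so $\langle1|Q|k\rangle=B\omega$ with $\omega=\mu_i+i\Gamma/2$. Because $k$ is orthogonal to $|1\rangle$, the Cauchy--Schwarz inequality and $Q^2\le Q$ give
\begin{equation}
B^2|\omega|^2\le\kappa^2\left(\langle1|Q^2|1\rangle-B^2\right)\le\kappa^2B(1-B).
\end{equation}
With Eq.~(\ref{lever}), this is
\begin{equation}
\boxed{\;\kappa^2\ \ge\ B(1-B)\left(d^2+\frac{\Gamma_0^2}{4}\right)\;}
\label{bound}
\end{equation}
A measured shift thus bounds the portal strength from below, whatever the dark masses and widths. For the second moment, $(H-\mu_i)|1\rangle=|k\rangle-\omega|1\rangle$ gives
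\begin{equation}
\int(E-\mu_i)^2p_i\,dE=\langle k|Q|k\rangle-B|\omega|^2\le\kappa^2 .
\label{var}
\end{equation}

\section{Collider Phenomenology}

We consider $e^+e^-\to Zh$ with $Z\to\ell^+\ell^-$. The recoil mass $y$ is computed from the leptons alone, and the rest of the detector assigns the event to the class $a=v$ or $i$. The expected densities are
\begin{equation}
n_a(y)=N\,(R*p_a)(y)+b_a(y).
\end{equation}
Here $N$ is the signal yield and $b_a$ the background. The function $R$ is the response to an infinitely narrow state, and includes radiation, beam energy spread and tracking. We assume that it shifts rigidly with the mass, as found in full simulation \cite{ILC}, and that $R'$ and $R''$ are square integrable. We first treat general $R$, $b_a$ and dark sector (\ref{general}), and then give numbers.

We measure the significance by the $\chi^2$ distance to the single-Higgs hypothesis,
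\begin{equation}
Z^2=\min\sum_a\int\frac{(n_a-n_a^0)^2}{n_a}\,dy,\qquad n_a^0=N_a\,f(y-m')+b_a .
\label{Z}
\end{equation}
Here $f=R*L_{\Gamma_0}$, and $L_{\Gamma_0}$ is the normalized Lorentzian of full width $\Gamma_0$. The minimum is taken over $m'$, $N_v$ and $N_i$. When the hypotheses differ by a small fraction in each bin, $Z$ is the median significance of the likelihood-ratio test \cite{Cowan}.

We now show that the true spectra are close to two single-Higgs peaks centered at $\mu_v$ and $\mu_i$. Let $\hat p(t)=\int p\,e^{-iEt}dE$. It suffices to take $t\ge0$, since negative $t$ follows by complex conjugation. Closing the contour below gives $\hat p_v+\hat p_i=\langle1|e^{-iHt}|1\rangle\equiv A(t)$. If $\psi$ is the dark part of $e^{-iHt}|1\rangle$, then
\begin{equation}
\dot A=-\tfrac12\Gamma A-ik^\dagger\psi,\qquad
\dot\psi=-i\left(M_D-\tfrac i2W_D\right)\psi-ikA .
\end{equation}
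The damped evolution does not increase norms, so $|A|\le1$ and $\|\psi\|\le|\kappa|t$. Integrating the first equation gives the first of the bounds
\begin{equation}
|A-e^{-\Gamma t/2}|\le\tfrac12\kappa^2t^2,\qquad
|\hat p_i-Be^{-i\mu_it}|\le\tfrac12\kappa^2t^2 .
\label{FT}
\end{equation}
The second is Taylor's theorem with Eq.~(\ref{var}). Next consider
\begin{equation}
g(t)=e^{-\Gamma t/2}-Be^{-i\mu_it}-(1-B)\,e^{-i\mu_vt-\Gamma_0t/2}.
\end{equation}
Eq.~(\ref{lever}) and the definition of $\Gamma_0$ give $g(0)=g'(0)=0$. Eq.~(\ref{bound}) gives $|g''|\le B(1-B)d^2+\Gamma_0^2/2\le\kappa^2+\Gamma_0^2/2$. Combining these with Eq.~(\ref{FT}),
\begin{align}
|\hat p_v-(1-B)\,e^{-i\mu_vt-\Gamma_0t/2}|&\le\tfrac12\left(3\kappa^2+\tfrac12\Gamma_0^2\right)t^2,\nonumber\\
|\hat p_i-B\,e^{-i\mu_it-\Gamma_0t/2}|&\le\tfrac12B\Gamma_0t+\tfrac12\kappa^2t^2 .
\label{FT2}
\end{align}

We multiply by $\hat R$ and use Plancherel's theorem, which turns the factors $t$ and $t^2$ into the $L^2$ norms $\|R'\|$ and $\|R''\|$. Let $\beta_a>0$ be the minimum of $n_a$ in the fit window. Let $Z_d$ be the distance (\ref{Z}), with the same weights, for two single-Higgs peaks of yields $N(1-B)$ and $NB$ placed at $\mu_v$ and $\mu_i$. The triangle inequality then gives
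\begin{equation}
|Z-Z_d|\le\sqrt{\rho_v^2+\rho_i^2},
\label{opt}
\end{equation}
where
\begin{equation}
\rho_v=\frac{N(3\kappa^2+\Gamma_0^2/2)\|R''\|}{2\sqrt{\beta_v}},\qquad
\rho_i=\frac{N\left(B\Gamma_0\|R'\|+\kappa^2\|R''\|\right)}{2\sqrt{\beta_i}} .
\end{equation}
Let $\delta m_a$ be the statistical error of an ordinary mass fit in class $a$, with the yield floating. To leading order in $d$ over the resolution, $Z_d^2$ is the minimum of $\sum_a(\mu_a-m')^2/\delta m_a^2$, so
\begin{equation}
Z_d=\frac{|d|}{\sqrt{\delta m_v^2+\delta m_i^2}} .
\label{Zd}
\end{equation}
For the inclusive spectrum, tested against the SM Higgs boson, the first bound in Eq.~(\ref{FT}) gives in the same way
\begin{equation}
Z_{\rm incl}\le\frac{N\kappa^2\|R''\|}{2\sqrt{\beta_v+\beta_i}} .
\label{incl}
\end{equation}

These equations have two consequences. Take $\theta$ fixed and $\Gamma\ll|\Delta|\ll$ the resolution. First, $Z_d\propto\sqrt{\cal L}\,|\Delta|$, while $Z_{\rm incl}$ is at most of order $\sqrt{\cal L}\,\Delta^2$. The shift reaches splittings $\propto{\cal L}^{-1/2}$, and no inclusive analysis does better than ${\cal L}^{-1/4}$. Second, the remainder in Eq.~(\ref{opt}) is smaller than $Z_d$ by a factor of order $\Gamma/|\Delta|$ or $|\Delta|$ over the resolution. Comparing two fitted masses is therefore asymptotically the best use of the recoil spectra.

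To compare with Ref.~\cite{ACM} we adopt its assumptions: no background, fixed yields, $N=2\times10^4$ (2 ab$^{-1}$ at the ILC), and $n^0$ in the denominator of $\chi^2$. We replace its simulated response by a Gaussian $\phi$ of width $\sigma$ and neglect the natural widths. The identity
\[
\int\frac{\phi(y-E)\,\phi(y-E')}{\phi(y-m')}\,dy=e^{(E-m')(E'-m')/\sigma^2}
\]
gives, for a sample of $N_a$ events,
\begin{equation}
\chi^2_a=N_a\sum_{n\ge1}\frac{\langle(E-m')^n\rangle_a^2}{n!\,\sigma^{2n}} .
\end{equation}
For the two tagged samples we keep only $n=1$ and minimize over $m'$. The inclusive sample has weight $\cos^2\theta$ at $E=-\Delta\sin^2\theta$ and weight $\sin^2\theta$ at $E=\Delta\cos^2\theta$. Its mean is zero, and $|\langle E^n\rangle|\le|\Delta|^n\sin^2\theta\cos^2\theta$ for $n\ge2$. Choosing $m'=0$ for this sample, we obtain two inequalities valid for every $\Delta/\sigma$:
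\begin{align}
\chi^2_{\rm tagged}&\ge NB(1-B)\,\frac{d^2}{\sigma^2},\label{tag}\\
\chi^2_{\rm incl}&\le N\sin^4\theta\cos^4\theta\left(e^{\Delta^2/\sigma^2}-1-\frac{\Delta^2}{\sigma^2}\right).\label{untag}
\end{align}
By Eq.~(\ref{inverse}), the right side of Eq.~(\ref{tag}) is $\eta N\kappa^2/\sigma^2$. A hypothetical detector that identified the mass eigenstate in every event would give $N\kappa^2/\sigma^2$ at leading order. For $\theta\le13^\circ$ one has $\eta=0.43$--$0.48$, so the decay tag captures almost half of this ideal information.

We fix $\sigma$ so as to reproduce Ref.~\cite{ACM}. At $\theta=45^\circ$ the inclusive sum is $N[\cosh(\Delta^2/4\sigma^2)-1]$, which equals 25 at $\Delta=200$ MeV if $\sigma=447$ MeV. Table~\ref{ideal} shows the resulting reach. Both reaches are proportional to $\sigma$, so their ratio and the last column do not depend on this calibration.

\begin{table}[h]
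\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline\hline
$\theta$ & $B$ & Inclusive reach & Reach of the shift & Luminosity ratio\\\hline\hline
$13^\circ$ & 0.100 & $>420$ MeV & 110 MeV & $>290$\\
$10^\circ$ & 0.061 & $>510$ MeV & 138 MeV & $>310$\\
$5^\circ$ & 0.016 & $>800$ MeV & 265 MeV & $>310$\\\hline\hline
\end{tabular}
\end{center}
\caption{Smallest $|\Delta|$ with $\chi^2=25$ in the idealized setting, from Eqs.~(\ref{tag}) and (\ref{untag}). The last column is the factor in luminosity that the inclusive test needs to match the shift.}
\label{ideal}
\end{table}

The shift is also less exposed to calibration errors. In the first row of Table~\ref{ideal}, at $\Delta=110$ MeV, the inclusive peak is wider by only $\kappa^2/2\sigma^2=0.15\%$. The resolution would have to be known much better than that. In contrast, errors in the beam energy, the beam energy spread or the momentum scale change $R$ equally in both classes and cancel in $d$ at first order. Effects that depend on the class do not cancel. These include lepton isolation, photon recovery and the veto itself, and they need a detector study.

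Table~\ref{ideal} compares two methods on equal terms, but it is optimistic for both. The full ILC simulation gives a mass error $\delta m=14$ MeV \cite{ILC}. With equal purity in the two classes, Eq.~(\ref{Zd}) becomes $Z_d=|d|\sqrt{B(1-B)}/\delta m$. The $5\sigma$ reach at $\theta=13^\circ$ is then $35\,\delta m$, or about 0.5 GeV.

Circular colliders do better, and for them we estimate the effect of the invisible background using the muon channel alone. FCC-ee gives $\delta m=3.9$ MeV with $N=4.8\times10^4$ \cite{FCC}. CEPC gives 5.4 MeV with $N=2.3\times10^4$ at 5 ab$^{-1}$ \cite{CEPCm}, which we scale to the proposed 20 ab$^{-1}$ \cite{CEPC20}. We model $R$ as a Gaussian with $\sigma=\delta m\sqrt N$, which reproduces these errors, and take $\delta m_v=\delta m/\sqrt{1-B}$.

For the invisible class we use Table III of Ref.~\cite{CEPCi}. Its efficiency is 59\%, against 66\% in the mass analyses, so $N_i=0.89\,BN$. Its window $102<E_{\ell\ell}<107$ GeV spans 9.6 GeV in recoil mass. For $B=0.5$ it contains 11143 signal and 1922 background events after all cuts. Before the last cut it contains 11216 and 9403. Treating the background as flat gives two scenarios:
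\begin{itemize}
\item {\bf All cuts:} $b_i/N_i=0.0090/B$ per GeV.
\item {\bf Without the last cut:} $b_i/N_i=0.044/B$ per GeV.
\end{itemize}
One admissible mass estimator is the solution of $\sum_{\rm events}z\,e^{-z^2/4\sigma^2}=0$, with $z=y-m'$. The slope of this sum in $m'$ has magnitude $(2/3)^{3/2}N_i$. Its variance is $2^{-3/2}N_i\sigma^2+\sqrt{2\pi}\,b_i\sigma^3$. The optimal fit therefore has
\begin{equation}
\delta m_i^2\le\frac{27}{8}\,\frac{\sigma^2}{N_i}\left(2^{-3/2}+\frac{\sqrt{2\pi}\,\sigma b_i}{N_i}\right).
\label{dmi}
\end{equation}
Table~\ref{real} gives the results. They are estimates within this model of the response, with statistical errors only.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline\hline
Collider & $\sigma$ & $\delta m_v$ & $\delta m_i$ & $5\sigma$ reach in $|\Delta|$\\\hline\hline
FCC-ee, 10.8 ab$^{-1}$ & 854 & 4.1 & 18 (27) & 190 (290)\\
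CEPC, 20 ab$^{-1}$ & 824 & 2.8 & 12 (19) & 130 (200)\\\hline\hline
\end{tabular}
\end{center}
\caption{Estimates in MeV for $\theta=13^\circ$, from Eqs.~(\ref{main}), (\ref{Zd}) and (\ref{dmi}). Values in parentheses are without the last cut.}
\label{real}
\end{table}

Finally we return to the 40 MeV splitting of Ref.~\cite{CGN}. At $\theta=10^\circ$, Eq.~(\ref{main}) gives $B=0.060$ and $d=19$ MeV. That paper treats 40 MeV as the resolving power. With $\sigma=40$ MeV, Eq.~(\ref{tag}) shows that about 1900 events in the peak would give $5\sigma$. However, that figure is the error on a fitted mass, and the resolution per event is much worse.

With the actual resolution, Eq.~(\ref{opt}) shows that no recoil analysis succeeds. Take the CEPC row of Table~\ref{real} and $\theta=13^\circ$. Even with no background, $Z_d\simeq2.1$. For a Gaussian, $\|R'\|^2=1/(4\sqrt\pi\sigma^3)$ and $\|R''\|^2=3/(8\sqrt\pi\sigma^5)$. A background of at least $0.009\,N$ per GeV in each class then gives $\rho_v\le0.3$ and $\rho_i\le0.5$, so $Z<3$. A discovery at 40 MeV requires an error on $d$ below 4 MeV.

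\section{Summary and Conclusion}

A dark Higgs boson that is nearly degenerate with ours displaces the invisible recoil peak from the visible one. The displacement is given by Eq.~(\ref{main}) for all splittings, mixings and widths. Together with the invisible rate, it determines the splitting, the mixing angle and the portal coupling of the parallel-universe model. For any dark sector of the form (\ref{general}) it obeys the bound (\ref{bound}). Eq.~(\ref{opt}) shows that it is asymptotically the only signal in the recoil spectra.

The shift is linear in the splitting, so its reach improves as ${\cal L}^{-1/2}$, whereas that of any inclusive test improves at best as ${\cal L}^{-1/4}$. In a Gaussian setting matched to the best previous analysis, and at allowed mixing angles, it reaches splittings three to four times smaller. The inclusive test would need about 300 times more luminosity to do the same. With published yields and backgrounds we estimate a reach of 130--200 MeV at CEPC and 190--290 MeV at FCC-ee, from the muon channel and for a 10\% invisible fraction. These estimates remain to be confirmed by a detector simulation. The method needs a sizable invisible rate, and a 40 MeV splitting stays beyond the recoil measurements now planned.

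\begin{thebibliography}{99}
\bibitem{FLV} R.~Foot, H.~Lew and R.~R.~Volkas, Phys.\ Lett.\ B {\bf 272}, 67 (1991).
\bibitem{IV} A.~Yu.~Ignatiev and R.~R.~Volkas, Phys.\ Lett.\ B {\bf 487}, 294 (2000).
\bibitem{CGN0} S.~Chakdar, K.~Ghosh and S.~Nandi, Phys.\ Lett.\ B {\bf 732}, 343 (2014), arXiv:1311.2543.
\bibitem{CGN} S.~Chakdar, K.~Ghosh and S.~Nandi, arXiv:1410.7331.
\bibitem{rank} J.~F.~Gunion, Y.~Jiang and S.~Kraml, Phys.\ Rev.\ Lett.\ {\bf 110}, 051801 (2013); Y.~Grossman, Z.~Surujon and J.~Zupan, arXiv:1301.0328; A.~David, J.~Heikkil\"a and G.~Petrucciani, arXiv:1409.6132.
\bibitem{ACM} S.~Abe, G.-C.~Cho and K.~Mawatari, arXiv:2101.04887.
\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Lett.\ B {\bf 842}, 137963 (2023).
\bibitem{prop} G.~Cacciapaglia, A.~Deandrea and S.~De~Curtis, Phys.\ Lett.\ B {\bf 682}, 43 (2009); B.~Grzadkowski {\it et al.}, arXiv:2003.06719.
\bibitem{FKV} R.~Foot, A.~Kobakhidze and R.~R.~Volkas, arXiv:1109.0919.
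\bibitem{SY} K.~Sakurai and W.~Yin, arXiv:2204.01739.
\bibitem{HS} P.~Bechtle {\it et al.}, arXiv:2012.09197.
\bibitem{Bailey} J.~Bailey, Mon.\ Not.\ Roy.\ Astron.\ Soc.\ {\bf 301}, 161 (1998).
\bibitem{Tsang} M.~Tsang, R.~Nair and X.-M.~Lu, Phys.\ Rev.\ X {\bf 6}, 031033 (2016).
\bibitem{ILC} J.~Yan {\it et al.}, Phys.\ Rev.\ D {\bf 94}, 113002 (2016) [Erratum-ibid.\ {\bf 103}, 099903 (2021)].
\bibitem{Cowan} G.~Cowan, K.~Cranmer, E.~Gross and O.~Vitells, Eur.\ Phys.\ J.\ C {\bf 71}, 1554 (2011).
\bibitem{FCC} J.~Eysermans {\it et al.}, arXiv:2608.12071.
\bibitem{CEPCm} Z.-X.~Chen {\it et al.}, arXiv:1601.05352.
\bibitem{CEPC20} CEPC Physics Study Group, arXiv:2205.08553.
\bibitem{CEPCi} Y.~Tan {\it et al.}, arXiv:2001.05912.
\end{thebibliography}

\end{document}
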